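# A short proof of the global $L^p$ and weak $(1,1)$ estimates for degenerate Ornstein–Uhlenbeck operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bramanti, Cupini, Lanconelli and Priola on degenerate Ornstein–Uhlenbeck operators. It covers all $1<p<\infty$, the weak $(1,1)$ endpoint, and the parabolic estimate on a strip. Schur's test gives the case $p=2$, and a monotone iteration gives the endpoint. The range $p>2$ follows because a polynomial is determined by finitely many of its values. No quasi-distance, covering lemma, dilation structure or pointwise estimate of a singular kernel is used. Hypoellipticity turns out to be unnecessary.

## 1. The theorem and its context

Let $A$ and $B$ be real $N\times N$ matrices, with $A$ symmetric and positive semidefinite. Put
$$
\mathcal A=\sum_{i,j}a_{ij}\partial_{x_i}\partial_{x_j}+Y_0,\qquad Y_0=\sum_{i,j}b_{ij}x_i\partial_{x_j},\qquad L=\mathcal A-\partial_t,
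$$
and let $S=[-1,1]\times\mathbb R^N$. Write $\partial_\eta=\langle\eta,\nabla_x\rangle$ and $\|f\|_{1,\infty}=\sup_{\lambda>0}\lambda\,|\{|f|>\lambda\}|$.

Call $\eta\in\mathbb R^N$ *subunit* if $\langle\eta,\xi\rangle^2\le\langle A\xi,\xi\rangle$ for all $\xi\in\mathbb R^N$.

**Theorem 1.** *Let $\eta,\zeta$ be subunit and let $1<p<\infty$. There are constants $C_p=C(p,N,\|B\|)$ and $C_1=C(N,\|B\|)$ with the following properties.*

*(a) If $u\in C_c^\infty(S)$ and $u(-1,\cdot)=0$, then, with norms taken over $S$,*
$$
\|\partial_\eta\partial_\zeta u\|_p\le C_p\|Lu\|_p,\qquad \|\partial_\eta\partial_\zeta u\|_{1,\infty}\le C_1\|Lu\|_1 .
$$

*(b) If $u\in C_c^\infty(\mathbb R^N)$, then*
$$
\|\partial_\eta\partial_\zeta u\|_p+\|Y_0u\|_p\le C_p\big(\|\mathcal Au\|_p+\|u\|_p\big),
$$
$$
\|\partial_\eta\partial_\zeta u\|_{1,\infty}+\|Y_0u\|_{1,\infty}\le C_1\big(\|\mathcal Au\|_1+\|u\|_1\big).
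$$

Bramanti, Cupini, Lanconelli and Priola [1] assume that $A=\operatorname{diag}(A_0,0)$ with $A_0\ge\nu I_{p_0}$, and that $B$ has a block form which makes $\mathcal A$ hypoelliptic. In that setting $\sqrt\nu\,e_i$ is subunit for $i\le p_0$. Thus (b) contains all four inequalities of their main theorem, and (a) contains their estimate on the strip. The constants for $\partial_{x_i}\partial_{x_j}u$ are $C_p/\nu$ and $C_1/\nu$.

### Previous proofs

The proof in [1] uses:

- the Lanconelli–Polidoro group and a comparison with a homogeneous principal part;
- the local quasi-distance and kernel estimates of Di Francesco and Polidoro;
- cancellation estimates for truncated kernels;
- Bramanti's theorem [2] on singular integrals in nonhomogeneous spaces;
- a covering lemma for the strip.

More direct proofs are known for special operators. When $L$ is invariant under dilations, Folland's theory [3] applies. For operators of this kind, later proofs combine an $L^2$ bound with Hörmander's kernel condition [4, 5, 6] or with the Fefferman–Stein theorem [7, 8]. Among these is the kernel-free proof of Dong and Yastrzhembskiy [8] for the kinetic operator. All of them rely on real-variable theory for a family of anisotropic balls.

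When $A$ is invertible, see [9] and [10]. In [10], Priola removes the drift by the change of variables that we also use, and notes that his argument does not recover the degenerate estimates of [1]. For the full theorem, with general $B$ and the endpoint, I know of no earlier proof essentially different from that of [1].

### What is new

The contribution is the proof, which has three steps.

1. **The case $p=2$.** An elementary inequality for solutions of a linear ODE reduces this case to Schur's test, for every $B$.
2. **The endpoint and $1<p<2$.** We use an obstacle decomposition that goes back to Brézis and Strauss [11]. The idea of using such a decomposition for weak $(1,1)$ bounds is taken from Ouyang, Spector and Stockdale [12]. Abstract versions appear in [13, 14, 15], the last two without self-adjointness. I claim no novelty for this principle, and I include a short proof of the case needed.
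3. **The case $p>2$.** Step 2 does not apply to the adjoint operator. We join the operator to one of adjoint type by a family that is a polynomial in a complex parameter, up to a bounded error. To my knowledge this argument is new.

The proof also gives more than [1] states. It needs no rank condition, and its constants depend on $B$ only through $\|B\|$. For nilpotent $B$ it gives an explicit endpoint constant independent of the dimension (Section 6).

### Tools

Beyond basic analysis and the existence of Brownian motion, we use three textbook facts [16].

- **Schur's test.** A kernel $k\ge0$ with $\sup_s\int k(t,s)\,dt\le M_1$ and $\sup_t\int k(t,s)\,ds\le M_2$ defines an operator of norm at most $\sqrt{M_1M_2}$ on $L^2$.
- **Marcinkiewicz interpolation.** A linear operator of weak type $(1,1)$ and strong type $(2,2)$ is of strong type $(p,p)$ for $1<p<2$.
- **Mikhlin's theorem on the line.** If $|m(\tau)|+|\tau m'(\tau)|\le M$, then the Fourier multiplier $m$ has norm at most $c_pM$ on $L^p(\mathbb R)$ for $1<p<\infty$.

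The last fact is needed only for $p>2$.

## 2. Removing the drift

A hat denotes the Fourier transform in $x$. For $\eta\in\mathbb R^N$ put $\eta_t=e^{tB^T}\eta$. Define
$$
a(t,\xi)=\langle Ae^{tB}\xi,e^{tB}\xi\rangle,\qquad v(t,\xi)=-\langle\eta_t,\xi\rangle\langle\zeta_t,\xi\rangle,\qquad q_{s,t}(\xi)=\int_s^ta(r,\xi)\,dr .
$$
Since $\eta$ and $\zeta$ are subunit, $|v|\le a$. Let $V(t)=\partial_{\eta_t}\partial_{\zeta_t}$, which has symbol $v(t,\cdot)$, and put $(Vf)(t)=V(t)f(t)$.

For $s\le t$, let $P_{s,t}$ be the Fourier multiplier $e^{-q_{s,t}}$. It is convolution with a possibly degenerate Gaussian probability measure, and $P_{r,t}P_{s,r}=P_{s,t}$. Hence
$$
Gf(t)=\int_{-1}^tP_{s,t}f(s)\,ds
$$
defines a positivity-preserving operator that is bounded on every $L^p(S)$.

**Proposition 2.** *For $f\in L^1\cap L^\infty(S)$ and $1<p<\infty$,*
$$
\|VGf\|_p\le C(p,N,\|B\|)\,\|f\|_p,\qquad \|VGf\|_{1,\infty}\le C(N,\|B\|)\,\|f\|_1 .
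$$

*Proof that Proposition 2 implies Theorem 1.* The columns $\sigma^1,\dots,\sigma^N$ of $A^{1/2}$ are subunit, and $\mathcal A=\sum_j\partial_{\sigma^j}^2+Y_0$.

For (a), put $\tilde u(t,x)=u(t,e^{-tB^T}x)$. The chain rule gives
$$
\partial_t\tilde u=(\partial_tu-Y_0u)^\sim,\qquad \partial_{\eta_t}\tilde u=(\partial_\eta u)^\sim .
$$
So $f=-(Lu)^\sim$ satisfies $(\partial_t+a)\hat{\tilde u}=\hat f$. Since $\tilde u(-1,\cdot)=0$, solving this ODE gives $\tilde u=Gf$. Therefore $(\partial_\eta\partial_\zeta u)^\sim=VGf$. The Jacobian of the substitution lies between $e^{-N\|B\|}$ and $e^{N\|B\|}$, and (a) follows.

For (b), apply (a) to $U(t,x)=(1+t)u(x)$. We have $LU=(1+t)\mathcal Au-u$, and $1+t\ge1$ on $[0,1]$. This gives both bounds for $\partial_\eta\partial_\zeta u$. The bounds for $Y_0u=\mathcal Au-\sum_j\partial_{\sigma^j}^2u$ follow from them. ∎

Sections 3–5 prove Proposition 2.

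## 3. The case $p=2$

For fixed $\xi$, both $a(\cdot,\xi)$ and $v(\cdot,\xi)$ have the form
$$
\varphi(t)=\langle Me^{tB}\xi,e^{tB}\xi\rangle
$$
with $M$ a real matrix. Put $n=N^2$.

**Lemma 3.** *There is $K=K(N,\|B\|)\ge1$ such that, for every such $\varphi$ and all $-1\le s<t\le1$,*
$$
|\varphi(t)|\le\frac K{t-s}\int_s^t|\varphi|, \tag{1}
$$
$$
|\varphi^{(k)}(t)|\le\frac{K^{k+1}}{(t-s)^n}\int_s^t|\varphi|\qquad(k\ge0). \tag{2}
$$

*Proof.* Differentiating $\varphi$ replaces $M$ by $B^TM+MB$. The Cayley–Hamilton theorem for this linear map on matrices gives
$$
\varphi^{(n)}=\sum_{j<n}c_j\varphi^{(j)},\qquad |c_j|\le c=c(N,\|B\|).
$$
Let $h=t-s\le2$. Then $\psi(\theta)=\varphi(t-h\theta)$ solves an equation of the same form, with coefficients in $[-2^nc,2^nc]$.

For solutions of such equations, $\int_0^1|\psi|$ depends continuously on the coefficients and on the data $(\psi^{(k)}(0))_{k<n}$. It is positive when the data are nonzero. By compactness, it is at least some $1/K_0>0$ for all data of norm one. By homogeneity,
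$$
h^k|\varphi^{(k)}(t)|=|\psi^{(k)}(0)|\le K_0\int_0^1|\psi|=\frac{K_0}h\int_s^t|\varphi|\qquad(k<n).
$$
With $K=\max(1,2^nK_0,nc)$, this proves (1), and also (2) for $k<n$. For $k\ge n$, the equation gives $|\varphi^{(k)}(t)|\le nc\max_{j<k}|\varphi^{(j)}(t)|$, and (2) follows by induction. ∎

**Lemma 4.** *For $f\in L^2(S)$ we have $\|VGf\|_2\le\sqrt K\,\|f\|_2$. Moreover, $VGf=0$ almost everywhere on $\{Gf=0\}$.*

*Proof.* Fix $\xi$ and omit it from the notation. The map $\hat f\mapsto\widehat{VGf}$ is an integral operator in time. Its kernel is bounded in modulus by $a(t)e^{-q_{s,t}}\mathbf 1_{s<t}$. We have $\partial_tq_{s,t}=a(t)$, and $q_{s,t}\ge(t-s)a(t)/K$ by (1). Hence
$$
\int_s^1a(t)e^{-q_{s,t}}\,dt\le1,\qquad
\int_{-1}^ta(t)e^{-q_{s,t}}\,ds\le\int_0^\infty a(t)e^{-ha(t)/K}\,dh\le K .
$$
Schur's test and Plancherel's theorem give the bound.

Let $w=Gf$. Applying the bound also with $\eta=\zeta$, we see that $w(t)$, $\partial_{\zeta_t}^2w(t)$ and $\partial_{\eta_t}\partial_{\zeta_t}w(t)$ lie in $L^2(\mathbb R^N)$ for almost every $t$. By Plancherel, so does $\partial_{\zeta_t}w(t)$.

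If a function and one of its directional derivatives lie in $L^2$, then that derivative vanishes almost everywhere on the zero set of the function. Indeed, the function is locally absolutely continuous on almost every line in that direction, and a derivative vanishes at every non-isolated zero where it exists. Apply this first to $w(t)$ and then to $\partial_{\zeta_t}w(t)$. ∎

## 4. The endpoint and the case $1<p<2$

**Lemma 5 (obstacle decomposition).** *Let $0\le f\in L^1\cap L^\infty(S)$ and $\alpha>0$. There is $0\le g\in L^2(S)$ such that*
$$
\|g\|_2^2\le\alpha\|f\|_1,\qquad |\{G(f-g)\ne0\}|\le\|f\|_1/\alpha .
$$

*Proof.* For integers $m\ge1$, let
$$
G_m\varphi(t)=\int_{-1}^te^{-m(t-s)}P_{s,t}\varphi(s)\,ds .
$$
This operator preserves positivity, and $\|mG_m\|_{L^1\to L^1}\le1$. Fubini's theorem gives $G-G_m=mG_mG=mGG_m$. Hence, for $w,\varphi\in L^1(S)$,
$$
w=G\varphi\iff w=G_m(\varphi+mw). \tag{3}
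$$

We construct functions $Gf=w_0\ge w_1\ge\dots\ge0$ such that
$$
w_m=G(f-g_m),\qquad\text{where } g_m=\min(mw_m,\alpha). \tag{4}
$$
For $m\ge1$, (3) shows that (4) holds exactly when $w_m$ is a fixed point of
$$
\Phi_m(w)=G_m\big(f+(mw-\alpha)^+\big).
$$
This map is order-preserving, takes nonnegative values, and is continuous on $L^1$. Suppose $w_{m-1}$ has been constructed. Since $g_{m-1}\le\min(mw_{m-1},\alpha)$, (3) gives
$$
w_{m-1}=G_m(f+mw_{m-1}-g_{m-1})\ge\Phi_m(w_{m-1}).
$$
So the iterates of $\Phi_m$ starting from $w_{m-1}$ decrease to a fixed point $w_m$, and $0\le w_m\le w_{m-1}$.

Integrating $mw_m=m\Phi_m(w_m)$ gives $\int mw_m\le\int f+\int(mw_m-\alpha)^+$. This says that
$$
\int g_m\le\|f\|_1 .
$$
Since $0\le g_m\le\alpha$, we get $\|g_m\|_2^2\le\alpha\|f\|_1$. Let $g$ be a weak $L^2$ limit of a subsequence of $(g_m)$. It is nonnegative and satisfies the same bound.

The functions $w_m$ decrease to some $w\ge0$, pointwise and in $L^2$. By (4), $w=G(f-g)$. Wherever $w>0$, we have $g_m=\alpha$ for all large $m$. Fatou's lemma therefore gives $\alpha|\{w>0\}|\le\|f\|_1$. ∎

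Now let $f\in L^1\cap L^\infty(S)$ be real. Apply Lemma 5 to $f^+$ and $f^-$ to obtain $g_+,g_-\ge0$, and put $g=g_+-g_-$. Since $g^2\le g_+^2+g_-^2$, both inequalities of Lemma 5 hold for $f$ and $g$.

By Lemma 4, $VGf=VGg$ almost everywhere outside $\{G(f-g)\ne0\}$. Chebyshev's inequality gives
$$
|\{|VGf|>\lambda\}|\le\frac{\|f\|_1}\alpha+\frac{\|VGg\|_2^2}{\lambda^2}\le\Big(\frac1\alpha+\frac{K\alpha}{\lambda^2}\Big)\|f\|_1 .
$$
Choosing $\alpha=\lambda/\sqrt K$, we obtain
$$
\|VGf\|_{1,\infty}\le2\sqrt K\,\|f\|_1 . \tag{5}
$$
For complex $f$, treat the real and imaginary parts separately. Marcinkiewicz interpolation now proves Proposition 2 for $1<p\le2$.

## 5. The case $p>2$

Up to a reversal of time, the adjoint of $VG$ is an operator of the form $GV$. We pass from $VG$ to $GV$ through the family $G^zVG^{1-z}$.

### Powers of $G$

Let $\varphi$ be smooth on $[-1,1]$ and zero near $-1$, and extend it by zero to the left. Its Riemann–Liouville integral is
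$$
J^z\varphi(t)=\frac1{\Gamma(z)}\int_{-1}^t(t-s)^{z-1}\varphi(s)\,ds=\frac1{\Gamma(z+1)}\int_0^\infty h^z\varphi'(t-h)\,dh\qquad(\operatorname{Re}z>0).
$$
The second expression extends $J^z\varphi$ continuously to $\operatorname{Re}z\ge0$. It also shows that $J^0=I$ and $J^{1+z}=J^1J^z$.

Let $\mathcal D$ be the space of functions $f$ on $S$ with $\hat f\in C_c^\infty((-1,1]\times\mathbb R^N)$. It is contained in $L^1\cap L^\infty$. It is dense in $L^2\cap L^r$ for $1<r<\infty$, as one sees by smoothly truncating the frequencies of test functions.

Put $Q(t,\xi)=q_{-1,t}(\xi)$. For $f\in\mathcal D$ and $\operatorname{Re}z\ge0$, define
$$
\widehat{G^zf}=e^{-Q}J^z\big(e^Q\hat f\,\big),
$$
with $J^z$ acting in $t$. Both $G^z$ and $V$ map $\mathcal D$ into itself. We have $G^0=I$, $G^{1+z}=GG^z$, and
$$
G^zf(t)=\frac1{\Gamma(z)}\int_{-1}^t(t-s)^{z-1}P_{s,t}f(s)\,ds\qquad(\operatorname{Re}z>0). \tag{6}
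$$

The next lemma is a simple instance of the transference idea of Coifman and Weiss [17].

**Lemma 6.** *For $1<p<\infty$, $\beta\in\mathbb R$ and $f\in\mathcal D$, we have $\|G^{i\beta}f\|_p\le C(p,\beta)\|f\|_p$.*

*Proof.* Let $z=\varepsilon+i\beta$ with $0<\varepsilon\le1$. The kernel $e^{-h}h^{z-1}\mathbf 1_{h>0}/\Gamma(z)$ has Fourier transform $m(\tau)=(1+i\tau)^{-z}$, and
$$
|m(\tau)|+|\tau m'(\tau)|\le(2+|\beta|)e^{\pi|\beta|/2}.
$$
On $[-1,1]$, convolution with this kernel is the operator $e^{-t}J^ze^{t}$. By Mikhlin's theorem, $J^z$ has norm at most $C(p,\beta)$ on $L^p(-1,1)$, and hence on $L^p(S)$, uniformly in $\varepsilon$.

Let $W$ be a Brownian motion in $\mathbb R^N$ started at time $-1$, and put
$$
X_t=\sqrt2\int_{-1}^te^{rB^T}A^{1/2}\,dW_r .
$$
The increment $X_t-X_s$ has characteristic function $e^{-q_{s,t}}$, so $P_{s,t}\varphi(x)=\mathbb E\,\varphi(x+X_t-X_s)$.

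For each path, the shear $Uf(t,x)=f(t,x-X_t)$ is an isometry of $L^p(S)$. Formula (6) says that
$$
G^zf=\mathbb E\,\big[U^{-1}J^zUf\big].
$$
By Minkowski's inequality, $\|G^zf\|_p\le C(p,\beta)\|f\|_p$. As $\varepsilon\downarrow0$, $G^zf\to G^{i\beta}f$ pointwise, and Fatou's lemma finishes the proof. ∎

### Exchanging $V$ and $G$

**Lemma 7.** *For $1<p\le2$ and $f\in\mathcal D$, we have $\|GVf\|_p\le C(p,N,\|B\|)\,\|f\|_p$.*

*Proof.* Let $V^{(k)}$ be the operator with symbol $\partial_t^kv$. Put
$$
F(z)=G^zVG^{1-z}f,\qquad 0\le\operatorname{Re}z\le1 .
$$
We must bound $F(1)=GVf$.

*Step 1: a Leibniz formula.* We claim that
$$
F(z)=\sum_{k\ge0}\binom{-z}kV^{(k)}G^{k+1}f . \tag{7}
$$
Fix $\xi$, and first suppose that $0<\operatorname{Re}z<1$. The operator $J^zvJ^{1-z}$ has kernel
$$
\frac1{\Gamma(z)\Gamma(1-z)}\int_s^t(t-r)^{z-1}(r-s)^{-z}v(r)\,dr=\sum_{k\ge0}\binom{-z}k\,\partial_t^kv(t)\,\frac{(t-s)^k}{k!}.
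$$
To see the equality, expand the entire function $v(r)$ about $r=t$ and use Euler's integral
$$
\int_s^t(t-r)^{z+k-1}(r-s)^{-z}\,dr=(t-s)^k\,\frac{\Gamma(z+k)\Gamma(1-z)}{k!}.
$$
Since $(t-s)^k/k!$ is the kernel of $J^{k+1}$, conjugating by $e^Q$ gives the Fourier transform of (7).

We have $|\binom{-z}k|\le(1+|z|)^k$, and $|\partial_t^kv|\le C^{k+1}$ for bounded $\xi$. The series therefore converges uniformly for $t\in[-1,1]$ and bounded $z$ and $\xi$. So (7) holds pointwise on $S$, and it extends by continuity to $0\le\operatorname{Re}z\le1$.

*Step 2: the terms with $k\ge n$ are bounded.* Suppose $\rho$ and $q$ are real quadratic forms with $|\rho|\le q$. Then the multiplier $\rho e^{-q}$ has norm at most $C_N$ on $L^p(\mathbb R^N)$.

Indeed, linear changes of variables preserve multiplier norms, so we may assume $q=\xi_1^2+\dots+\xi_\ell^2$. Since $q\pm\rho\ge0$, we then have $\rho=\sum_{i,j\le\ell}\rho_{ij}\xi_i\xi_j$ with $|\rho_{ij}|\le1$. The claim follows because the second derivatives of the Gaussian on $\mathbb R^\ell$ are integrable.

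By (2) and $|v|\le a$,
$$
|\partial_t^kv(t,\xi)|\le K^{k+1}(t-s)^{-n}q_{s,t}(\xi).
$$
Hence $\|V^{(k)}(t)P_{s,t}\|_{L^p\to L^p}\le C_NK^{k+1}(t-s)^{-n}$. For $k\ge n$, this singularity is cancelled by the factor $(t-s)^k/k!$ in formula (6) for $G^{k+1}$. Young's inequality in time gives
$$
\|V^{(k)}G^{k+1}f\|_p\le C_N\frac{(2K)^{k+1}}{k!}\,\|f\|_p\qquad(k\ge n).
$$
Let $\Pi(z)$ be the sum of the terms with $k<n$ in (7). It is an $L^p$-valued polynomial in $z$ of degree less than $n$. Summing the last estimate gives
$$
\|F(z)-\Pi(z)\|_p\le C\|f\|_p\qquad(0\le\operatorname{Re}z\le1,\ |z|\le n). \tag{8}
$$

*Step 3: Lagrange interpolation.* At the $n$ points $z_j=ij$, where $j=0,\dots,n-1$, we have
$$
F(z_j)=G^{z_j}\,(VG)\,G^{-z_j}f .
$$
Lemma 6 and Section 4 give $\|F(z_j)\|_p\le C\|f\|_p$. By (8), $\|\Pi(z_j)\|_p\le C\|f\|_p$ as well. Lagrange's formula
$$
\Pi(1)=\sum_{j}\Big(\prod_{l\ne j}\frac{1-z_l}{z_j-z_l}\Big)\Pi(z_j)
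$$
then gives $\|\Pi(1)\|_p\le C\|f\|_p$. Using (8) once more, we conclude that $\|F(1)\|_p\le C\|f\|_p$. ∎

### Duality

Let $p>2$ and $p'=p/(p-1)$. Let $G_-$ and $V_-$ be the operators $G$ and $V$ built from $-B$ in place of $B$. They correspond to the symbols $a(-t,\xi)$ and $v(-t,\xi)$.

The operators $P_{s,t}$ and $V(t)$ have real even symbols, so they are symmetric. Take $f\in L^1\cap L^\infty(S)$ and $g\in\mathcal D$. Fubini's theorem and the substitution $(s,t)\mapsto(-s,-t)$ give
$$
\int_S(VGf)(t,x)\,g(-t,x)\,dt\,dx=\int_Sf(-s,x)\,(G_-V_-g)(s,x)\,ds\,dx .
$$
By Lemma 7, applied with $-B$ and $p'$, the right side has modulus at most $C\|f\|_p\|g\|_{p'}$. Since $VGf\in L^2$ and $\mathcal D$ is dense in $L^2\cap L^{p'}$, it follows that $\|VGf\|_p\le C\|f\|_p$.

This completes the proof of Proposition 2, and hence of Theorem 1. ∎

## 6. An explicit constant

**Corollary 8.** *Suppose $B^d=0$, and let $u$ be real and as in Theorem 1(a). Then*
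$$
\|\partial_\eta\partial_\zeta u\|_{1,\infty}\le2d\,\|Lu\|_1 .
$$

*Proof.* In this case $a(\cdot,\xi)=|A^{1/2}e^{tB}\xi|^2$ is a sum of squares of real polynomials of degree less than $d$. Expanding such a polynomial $R$ in Legendre polynomials on $[0,1]$ and using Cauchy–Schwarz gives
$$
R(1)^2\le\Big(\sum_{k<d}(2k+1)\Big)\int_0^1R^2=d^2\int_0^1R^2 .
$$
So (1) holds for $a$ with $K=d^2$. This is the only part of Lemma 3 used to prove (5). Finally, $\operatorname{tr}B=0$, so the substitution in Section 2 preserves measure. ∎

For Kolmogorov's operator $\Delta_y+y\cdot\nabla_x-\partial_t$, this gives the constant $4$ in every dimension.
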